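\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Structure constants via a determinant identity]{Structure constants
from minimal free resolutions \\ via a determinant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Fisher and Radi\v{c}evi\'{c} recover the multiplication table of an
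  \'etale algebra of rank $n$ from the minimal free resolution of $n$
  points in $\PP^{n-2}$. We give a short proof of their theorem, by
  showing that the product of the differentials, each evaluated at its
  own vector, is a single determinant formed in the algebra.
\end{abstract}

\maketitle

\section{Introduction}

Under the Levi-Delone-Faddeev correspondence \cite{levi,DF}, a ring of
rank $3$ with basis $1,\omega,\theta$ is matched with the binary cubic
form $f$ given by
\[ 1 \wedge v \wedge v^2 = f(x,y) \; 1 \wedge \omega \wedge \theta,
   \qquad v = x \omega + y \theta. \]
Bhargava's parametrisations of rings of rank $4$ and $5$ satisfy
similar identities. In rank $4$ the pair of ternary quadratic forms
$f_1,f_2$ expresses $1 \wedge v \wedge w \wedge vw$ as a constant times
$f_1(v) f_2(w) - f_2(v) f_1(w)$; see \cite[Section~3]{B3}. In rank $5$
the alternating matrix of linear forms $\Phi$, with its vector of
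Pfaffians $p$, expresses $1 \wedge v \wedge u \wedge w \wedge vw$ as a
constant times $p(v) \Phi(u) p(w)^T$; see \cite[Lemma~4(a)]{B4} and its
reformulation by O'Dorney \cite[Section~2]{OD}.

In each case the forms are the entries in the minimal free resolution
of a set $X \subset \PP^{n-2}$ of $n$ points in general
position. Fisher and Radi\v{c}evi\'{c} \cite[Theorem~2.8]{FR} proved
that, for every $n \geqs 3$, the differentials
$\phi_1, \ldots, \phi_{n-2}$ of this resolution explicitly determine
structure constants for the ring of functions on $X$. Their theorem is
applied in \cite{R} to the capitulation of elements of
Tate-Shafarevich groups. The proof in \cite[Sections~4--9]{FR} uses
the self-duality of the resolution to find symmetries of the
construction, and checks from these that it is compatible with
generators of $\operatorname{GL}_{n-1}$. It then computes the answer
for a standard set of points by mapping Koszul complexes into the
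resolution, following Wilson \cite{W}. As noted in
\cite[Section~9]{FR}, this last step can also be done by unprojection.

We instead deduce the theorem from the identity
\begin{equation}
\label{eq:intro}
  1 \wedge v_1 \wedge \cdots \wedge v_{n-2} \wedge v_1 v_{n-2}
  = (\text{constant}) \cdot
  \phi_1(v_1) \phi_2(v_2) \cdots \phi_{n-2}(v_{n-2}).
\end{equation}
This holds because the left hand side vanishes when $v_1$ lies on $X$,
and when two consecutive $v_r$ are equal. By exactness, these are just
the conditions needed to factor out $\phi_1, \phi_2, \ldots$ in
turn. Differentiating \eqref{eq:intro} then gives the structure
constants. The argument needs no self-duality, no changes of
coordinates and no explicit model of the resolution, and it treats all
$n \geqs 3$ together.

The cases $n = 3,4,5$ of \eqref{eq:intro} are the known identities
recalled above, and they suggested its form. We are not aware of an
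earlier statement for $n > 5$. The idea of viewing a higher syzygy as
a tensor, which lies behind our proof, is familiar from Koszul
cohomology \cite{G}.

We state the theorem in Section~\ref{sec:state}, and in
Section~\ref{sec:points} identify the points of $X$ with
idempotents. We derive the theorem from \eqref{eq:intro} in
Section~\ref{sec:reduction}, and prove \eqref{eq:intro} in
Section~\ref{sec:key}. Section~\ref{sec:orders} is not needed for the
main theorem. It shows that the same identity gives the integral
formulae of \cite[Theorems~3.1 and~10.1]{FR}, and proves the conjecture
on orders made in \cite[Remark~3.2]{FR}.

\section{Statement of the main theorem}
\label{sec:state}

Let $n \geqs 3$ and put $m = n-2$. Let $K$ be a field in which
$2n \neq 0$, with separable closure $\bar{K}$, and let
$R = K[x_1, \ldots, x_{n-1}]$. We fix a {\em set of $n$ points in
general position} $X \subset \PP^{n-2}$. By this we mean a zero
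dimensional subscheme of degree $n$, defined over $K$, with $n$
distinct geometric points, no $n-1$ of which lie on a hyperplane. We
write $I \subset R$ for its homogeneous ideal.

The following classical result is needed to state the theorem, and is
also taken as the starting point in \cite{FR}. It is the only result
we quote.

\begin{theorem}
\label{thm:shape}
The minimal graded free resolution of $R/I$ has the form
\[ 0 \ra F_m \stackrel{\phi_m}{\ra} F_{m-1} \ra \cdots \ra F_1
   \stackrel{\phi_1}{\ra} F_0, \]
where $F_0 = R$, $F_m = R(-n)$, and $F_r$ is a direct sum of copies of
$R(-r-1)$ for $0 < r < m$.
\end{theorem}

\begin{proof}
If $n = 3$ then $I$ is generated by a binary cubic. For $n \geqs 4$
see \cite[Section~4]{S}, \cite[Theorem~2.1]{CE} or
\cite[Theorem~138]{W}.
\end{proof}

We fix any such resolution and view the $\phi_r$ as matrices. Thus
$\phi_1$ has one row, $\phi_m$ has one column, and the entries of
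$\phi_r$ are forms of degree $d_r$, where
$(d_1, \ldots, d_m) = (2,1,\ldots,1,2)$ if $n \geqs 4$, and $d_1 = 3$
if $n = 3$.

\begin{definition}[{\cite[Definition~2.7]{FR}}]
\label{def:brackets}
Let $\sigma$ be the cyclic permutation $(1\,2 \ldots m)$. For
$a_1, \ldots, a_m, k \in \{1, \ldots, n-1\}$ define quadratic forms
\begin{align*}
  [a_1, \ldots, a_m] &= \frac{\partial \phi_1}{\partial x_{a_1}}
    \frac{\partial \phi_2}{\partial x_{a_2}} \cdots
    \frac{\partial \phi_m}{\partial x_{a_m}}, \\
  [[a_1, \ldots, a_m]] &= \sum_{\ell=1}^{m}
    [a_{\sigma^{2\ell}(1)}, \ldots, a_{\sigma^{2\ell}(m)}], \\
  \Omega_k &= (-1)^k [[1, \ldots, \widehat{k}, \ldots, n-1]].
\end{align*}
\end{definition}

Let $A = \Gamma(X,\OO_X)$. This is a commutative and associative
$K$-algebra of dimension $n$. Since $\Tr_{A/K}(1) = n \neq 0$ we have
$A = K \oplus V$, where $V$ is the trace zero subspace.

\begin{theorem}[Fisher and Radi\v{c}evi\'{c}]
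\label{thm:main}
There are a $K$-basis $\alpha_1, \ldots, \alpha_{n-1}$ of $V$ and
constants $c^0_{ij} \in K$ such that
\[ \alpha_i \alpha_j = c_{ij}^0 + \sum_{k=1}^{n-1}
   \frac{\partial^2 \Omega_k}{\partial x_i \partial x_j} \alpha_k
   \qquad \text{for all } 1 \leqs i,j \leqs n-1. \]
\end{theorem}

\section{Points in general position and idempotents}
\label{sec:points}

The algebra $\bar{A} = A \otimes_K \bar{K}$ consists of all functions
$X(\bar{K}) \to \bar{K}$, and $A$ consists of the Galois equivariant
ones. For $P \in X(\bar{K})$ let $e_P \in \bar{A}$ be the indicator
function of $P$, so that $e_P - 1/n$ has trace zero. The next lemma is
a form of the well known dictionary between points and algebras;
compare \cite[page~59]{B4} and \cite[Section~4]{FR}.

\begin{lemma}
\label{lem:points}
There is a $K$-basis $\beta_1, \ldots, \beta_{n-1}$ of $V$ such that,
for each $P \in X(\bar{K})$, the coordinates of $e_P - 1/n$ in this
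basis are homogeneous coordinates for $P$.
\end{lemma}

\begin{proof}
Represent $P$ by the vector $z_P \in \bar{K}^{n-1}$ whose first
non-zero entry is $1$. For $a \in A$ the sum $\sum_P a(P) z_P$ is
Galois invariant, so it defines a linear map $A \to K^{n-1}$. Choose
$w \neq 0$ in the kernel. Any $n-1$ of the $z_P$ are linearly
independent, so $w(P) \neq 0$ for all $P$. The map
\[ \pi : A \to K^{n-1}, \qquad a \mapsto \sum_P a(P) w(P) z_P \]
therefore has rank $n-1$. Since $\pi(1) = 0$, it restricts to an
isomorphism $V \cong K^{n-1}$. Over $\bar{K}$ it sends $e_P - 1/n$ to
$w(P) z_P$. We take the $\beta_i \in V$ mapping to the standard basis.
\end{proof}

From now on we identify $(x_1, \ldots, x_{n-1})$ with
$x = \sum x_i \beta_i$. The entries of the $\phi_r$ are then polynomials
on $V$.

\section{Reduction to a determinant identity}
\label{sec:reduction}

For $w_1, \ldots, w_{n-1}$ in $A$, or in any extension of scalars of
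$A$, define $\Delta(w_1, \ldots, w_{n-1})$ by
\[ 1 \wedge w_1 \wedge \cdots \wedge w_{n-1} =
   \Delta(w_1, \ldots, w_{n-1}) \;
   1 \wedge \beta_1 \wedge \cdots \wedge \beta_{n-1}. \]
Then $\Delta$ is multilinear and alternating, and vanishes if one of
its arguments is a scalar. The following identity is proved in the
next section.

\begin{lemma}
\label{lem:key}
There exists $\lambda \in K^\times$ such that
\[ \phi_1(v_1) \phi_2(v_2) \cdots \phi_m(v_m)
   = \lambda \, \Delta(v_1, \ldots, v_m, v_1 v_m), \]
as polynomials in the coordinates of $v_1, \ldots, v_m \in V$.
\end{lemma}

\begin{example}
For the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$ we may take
$\phi_1 = (f_1,f_2)$ and $\phi_2 = (f_2,-f_1)^T$, with
$f_1 = x_1(x_2 - x_3)$ and $f_2 = x_2(x_1 - x_3)$. The lemma reads
\[ f_1(x) f_2(y) - f_2(x) f_1(y) = \det \begin{pmatrix}
   x_1 & y_1 & x_1 y_1 \\ x_2 & y_2 & x_2 y_2 \\ x_3 & y_3 & x_3 y_3
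   \end{pmatrix}. \]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a_1, \ldots, a_m$. Put $u_r = \beta_{a_r}$ and
$x = \sum x_i \beta_i$, and define
\[ S = \Delta(u_1, \ldots, u_m, x^2), \qquad
   T_r = \Delta(u_1, \ldots, u_{r-1}, x u_r, u_{r+1}, \ldots, u_m, x). \]
If we multiply each of the $n$ factors of
$1 \wedge u_1 \wedge \cdots \wedge u_m \wedge x$ in turn by $x$, and
add the results, then we obtain $\Tr(x) = 0$ times the original
product. The first summand vanishes, since it contains $x$
twice. Therefore
\begin{equation}
\label{eq:trace}
  T_1 + \cdots + T_m + S = 0.
\end{equation}

We now put $v_r = x + t_r u_r$ in Lemma~\ref{lem:key} and take the
coefficient of $t_1 \cdots t_m$. On the left we obtain
$[a_1, \ldots, a_m]$. On the right the last argument of $\Delta$ is
\[ v_1 v_m = x^2 + t_1 x u_1 + t_m x u_m + t_1 t_m u_1 u_m. \]
The term $t_1 t_m u_1 u_m$ contributes nothing: if $m \geqs 2$ it
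forces us to choose $x$ from both $v_1$ and $v_m$, and if $m = 1$ it is
divisible by $t_1^2$. The other three terms give
\begin{equation}
\label{eq:single}
\begin{aligned}
  {}[a_1, \ldots, a_m] &= \lambda \big( S + \Delta(x,u_2, \ldots, u_m, x u_1)
     + \Delta(u_1, \ldots, u_{m-1}, x, x u_m) \big) \\
  &= \lambda ( S - T_1 - T_m ).
\end{aligned}
\end{equation}
Since $\Delta$ is alternating, it follows that
$[a_{\tau(1)}, \ldots, a_{\tau(m)}] = \lambda (S - T_{\tau(1)} - T_{\tau(m)})$
for every even permutation $\tau$. For $\tau = \sigma^{2\ell}$ we have
$\tau(m) \equiv 2\ell$ and $\tau(1) \equiv 2\ell + 1 \pmod{m}$. As
$\ell$ runs from $1$ to $m$ these give the integers
$2,3, \ldots, 2m+1$, which cover each residue class twice. By
\eqref{eq:trace} we conclude that
\begin{equation}
\label{eq:double}
  [[a_1, \ldots, a_m]] = \lambda \big( m S - 2 (T_1 + \cdots + T_m) \big)
  = n \lambda S.
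\end{equation}

Write $\beta_i \beta_j = \gamma_{ij}^0 + \sum_{k} \gamma_{ij}^k \beta_k$.
If $a_1, \ldots, a_m$ is the sequence
$1, \ldots, \widehat{k}, \ldots, n-1$, then $S$ is $(-1)^{n-1-k}$ times
the coefficient of $\beta_k$ in $x^2$. So
$\Omega_k = (-1)^{n-1} n \lambda \sum_{i,j} \gamma_{ij}^k x_i x_j$, and
\begin{equation}
\label{eq:hessian}
  \frac{\partial^2 \Omega_k}{\partial x_i \partial x_j} = \mu \gamma_{ij}^k,
  \qquad \text{where } \mu = (-1)^{n-1} 2n \lambda \neq 0.
\end{equation}
The theorem holds with $\alpha_i = \mu \beta_i$ and
$c_{ij}^0 = \mu^2 \gamma_{ij}^0$.
\end{proof}

\begin{remark}
For the standard set of points, \eqref{eq:single} becomes the key lemma
of \cite[Lemma~8.1]{FR}, and the count leading to \eqref{eq:double} is
the one made in \cite[Section~8]{FR}. We also recover the description
of the basis in \cite[Theorem~5.2]{FR}. Indeed, let the $\beta_i^*$ be
the basis of $V$ dual to the $\beta_i$ under the trace form. The $i$th
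coordinate of $e_P - 1/n$ is $\beta_i^*(P)$, and so $X$ is embedded by
$(\beta_1^* : \ldots : \beta_{n-1}^*)$.
\end{remark}

\section{Proof of the determinant identity (Lemma~\ref{lem:key})}
\label{sec:key}

Let $D(v_1, \ldots, v_m) = \Delta(v_1, \ldots, v_m, v_1 v_m)$. This is
a polynomial over $K$ in the coordinates of $v_1, \ldots, v_m \in V$,
and is homogeneous of degree $d_r$ in $v_r$.

\begin{lemma}
\label{lem:D}
The polynomial $D$ is non-zero. It vanishes if two consecutive
arguments are equal, or if $v_1$ represents a point of $X(\bar{K})$.
\end{lemma}

\begin{proof}
The formula for $D$ makes sense for all $v_r \in \bar{A}$. Adding
scalars to the $v_r$ changes $v_1 v_m$ by a linear combination of
$1, v_1, v_m$, and so does not change $D$. We may therefore ignore the
trace zero condition. If $\xi \in \bar{A}$ takes $n$ distinct values,
then
$D(\xi, \xi^2, \ldots, \xi^m) = \Delta(\xi, \xi^2, \ldots, \xi^{n-1})$
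is non-zero by Vandermonde. If $v_r = v_{r+1}$ then $\Delta$ has a
repeated argument. For the last statement we may take $v_1 = e_P$, by
Lemma~\ref{lem:points}, and then $v_1 v_m = v_m(P) e_P$ is a scalar
multiple of $v_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\phi_0 : R \to R/I$ be the quotient map. For $1 \leqs r \leqs m$
let $Z_r$ be the space of vectors in $\ker \phi_{r-1}$ whose entries
are forms of degree $d_r$. The columns of $\phi_r$ belong to $Z_r$ and
minimally generate $\ker \phi_{r-1}$, so they are a $K$-basis for
$Z_r$.

Starting from $D_0 = D$, we construct column vectors of polynomials
$D_1, \ldots, D_m$ with
\begin{equation}
\label{eq:step}
  D_{r-1}(v_r, \ldots, v_m) = \phi_r(v_r) \, D_r(v_{r+1}, \ldots, v_m),
\end{equation}
and with the following properties for $0 \leqs r < m$.
\begin{enumerate}
\item[(a)] $D_r$ is homogeneous of degree $d_s$ in each of its
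  arguments $v_s$, and vanishes if two consecutive arguments are equal.
\item[(b)] When $D_r(x, v_{r+2}, \ldots, v_m)$ is expanded in monomials
  in the coordinates of $v_{r+2}, \ldots, v_m$, every coefficient
  belongs to $Z_{r+1}$.
\end{enumerate}
For $r = 0$ these hold by Lemma~\ref{lem:D}, since a form vanishing on
$X(\bar{K})$ belongs to $I$.

Suppose we have $D_{r-1}$ for some $1 \leqs r \leqs m$. By (b) its
coefficients belong to $Z_r$. Writing each of them in terms of the
columns of $\phi_r$ gives a vector $D_r$ satisfying
\eqref{eq:step}. Since these columns are linearly independent over $K$,
the entries of $D_r$ are $K$-linear combinations of the coefficients of
the entries of $D_{r-1}$, now viewed as polynomials in $v_r$. So $D_r$
inherits (a). If $r < m$ then putting $v_r = v_{r+1} = x$ in
\eqref{eq:step}, and using (a) for $D_{r-1}$, gives
\[ 0 = \phi_r(x) \, D_r(x, v_{r+2}, \ldots, v_m). \]
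This proves (b) for $D_r$, and completes the induction.

The vector $D_m$ has no arguments, and it has a single entry since
$F_m$ has rank $1$. Therefore $D_m \in K$ and
\[ D(v_1, \ldots, v_m) = \phi_1(v_1) \cdots \phi_m(v_m) \, D_m. \]
As $D \neq 0$ we have $D_m \neq 0$, and we take $\lambda = 1/D_m$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Constructing orders in \'etale algebras}
\label{sec:orders}

We end with two further consequences of Lemma~\ref{lem:key}. Let
$n \geqs 4$. Following \cite[Section~3]{FR}, write
$\{a_1, \ldots, a_n\}$ for the coefficient of
$x_{a_1} x_{a_2} y_{a_{n-1}} y_{a_n}$ in
\begin{equation}
\label{eq:braces}
  \phi_1(x) \frac{\partial \phi_2}{\partial x_{a_3}} \cdots
  \frac{\partial \phi_{m-1}}{\partial x_{a_{n-2}}} \phi_m(y)
  = \phi_1(x) \phi_2(\beta_{a_3}) \cdots \phi_{m-1}(\beta_{a_{n-2}}) \phi_m(y).
\end{equation}
The first consequence is \cite[Theorem~10.1]{FR}, which is
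\cite[Theorem~3.1]{FR} with the signs specified. Our calculation is
similar to the one for $n = 5$ in \cite[Section~3]{OD}.

\begin{proposition}
\label{prop:table}
Put $c_{pq}^{\ell} = \frac{1}{2n}
\frac{\partial^2 \Omega_\ell}{\partial x_p \partial x_q}$. Let
$i,j,k \in \{1, \ldots, n-1\}$ be distinct, let $L$ list the remaining
indices in increasing order, and let $\varepsilon$ be $(-1)^{n-1}$
times the sign of the permutation $i,j,k,L$. Then
\begin{align*}
  c_{ij}^k &= \varepsilon \{i,i,L,j,j\}, &
  c_{ij}^j - c_{ik}^k &= -\varepsilon \{i,i,L,j,k\}, \\
  c_{ii}^j &= -\varepsilon \{i,i,L,k,i\}, &
  c_{ii}^i - c_{ij}^j - c_{ik}^k &= \varepsilon \{i,j,L,k,i\}.
\end{align*}
\end{proposition}

\begin{proof}
Take $a_3, \ldots, a_{n-2}$ to be $L$. By Lemma~\ref{lem:key}, the
product \eqref{eq:braces} is equal to
$\lambda \Delta(x,y,xy,\beta_{a_3}, \ldots, \beta_{a_{n-2}})$. By
\eqref{eq:hessian}, the coefficient of $\beta_\ell$ in
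$(-1)^{n-1} \lambda xy$ is $h_\ell = \sum_{p,q} c_{pq}^\ell x_p y_q$. So
\eqref{eq:braces} equals
\[ \varepsilon \big( (x_i y_j - x_j y_i) h_k + (x_j y_k - x_k y_j) h_i
   + (x_k y_i - x_i y_k) h_j \big). \]
Now read off the coefficients of $x_i^2 y_j^2$, $x_i^2 y_j y_k$,
$x_i^2 y_k y_i$ and $x_i x_j y_k y_i$.
\end{proof}

Now let $K = \Q$. As in \cite{FR}, a resolution has {\em integer
coefficients} if the entries of the $\phi_r$ belong to
$\Z[x_1, \ldots, x_{n-1}]$; it is not required to be exact or self-dual
over $\Z$. Fisher and Radi\v{c}evi\'{c} attach to such a resolution an
order $B'$ in $A$. Its structure constants are the unique solution to
the four families of equations in Proposition~\ref{prop:table} that
satisfies
\begin{equation}
\label{eq:normalise}
  c_{12}^2 = c_{23}^3 = \cdots = c_{n-2,n-1}^{n-1} = c_{n-1,1}^1 = 0.
\end{equation}
The following was conjectured in \cite[Remark~3.2]{FR}.

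\begin{proposition}
Every order in an \'etale $\Q$-algebra of rank $n$ is the order $B'$
attached to some minimal free resolution with integer coefficients.
\end{proposition}

\begin{proof}
Call the algebra $A$, and let $1, \omega_1, \ldots, \omega_{n-1}$ be a
$\Z$-basis for the order. Adding a scalar $s$ to $\omega_i$ adds $s$ to
the structure constants $c_{ij}^j = c_{ji}^j$ with $j \neq i$, adds
$2s$ to $c_{ii}^i$, and fixes the other $c_{pq}^\ell$ with
$\ell \geqs 1$. So we may assume that the basis satisfies
\eqref{eq:normalise}. We also see that such shifts do not change the
left hand sides in Proposition~\ref{prop:table}.

Put $\beta_i = \omega_i - \Tr(\omega_i)/n$. As $e$ runs over the
primitive idempotents of $\bar{A}$, the vectors $e - 1/n$ are permuted
by Galois, and any $n-1$ of them are linearly independent. Their
coordinates in the basis $\beta_i$ therefore define a set $X$ of $n$
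points in general position, with $\Gamma(X,\OO_X) = A$, for which the
$\beta_i$ are as in Lemma~\ref{lem:points}.

For $r = 1, \ldots, m$ in turn, choose the basis of $F_r$ so that the
columns of $\phi_r$ are a $\Z$-basis for the lattice of vectors in
$Z_r$ with integer coefficients. The polynomial $D$ has integer
coefficients, since it may be computed with the $\omega_i$ in place of
the $\beta_i$. By the construction in Section~\ref{sec:key}, so does
each $D_r$. In particular $D_m$ is a non-zero integer. Multiplying
$\phi_m$ by $(-1)^{n-1} D_m$ gives a resolution with integer
coefficients and with $\lambda = (-1)^{n-1}$. By \eqref{eq:hessian},
the $c_{pq}^\ell$ of Proposition~\ref{prop:table} are now the structure
constants for the $\beta_i$. Those for the $\omega_i$ therefore satisfy
the same four families of equations, as well as \eqref{eq:normalise}.
\end{proof}

\end{document}
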